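\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\G}{\mathcal G}
\newcommand{\col}{\operatorname{col}}

\title{A new bound in Balog's problem on $AA+A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
For every finite set $A$ of real numbers we prove that both $AA+A$ and $A:A+A$
have at least $|A|^{3/2+1/11}$ elements, up to a logarithmic factor.
The previous exponents were $3/2+3/170$ for the first set and, for positive $A$,
$3/2+1/26$ for the second.
We also obtain the exponent $8/5$ for $AA+AA$ and $A:A+A:A$.
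}

\section{Introduction}

For finite sets $A,B\subset\R$ we write $A+B$, $AB$ and $A:B$ for the sets of all sums $a+b$,
products $ab$ and quotients $a/b$ with $a\in A$, $b\in B$ (and $b\neq0$ in the last case).
The sum--product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how small
$\max\{|A+A|,|AA|\}$ can be.
Solymosi \cite{Sol} obtained the lower bound $|A|^{4/3-o(1)}$, and later refinements have brought
the exponent to $135/101$, see \cite{ZWZ}.
In the other direction, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} showed that over the reals
the true exponent is smaller than $2$.

Balog \cite{Balog} raised the corresponding question for the single set
$$
  AA+A=\{ab+c ~:~ a,b,c\in A\}\,.
$$
Quadratic growth fails here as well: Roche-Newton, Schildkraut and Warren \cite{RSW} found
arbitrarily large $A\subset\R$ with $|AA+A|\le|A|^{2-c}$, where $c>0$ is an absolute constant.
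So the problem is to determine the right exponent.
One application of the Szemer\'edi--Trotter theorem gives $3/2$.
Shkredov \cite{Sh} went beyond this value.
Here and below the signs $\gtrsim$, $\lesssim$ hide constants and powers of a logarithm.

\begin{theorem}[Shkredov]\label{t:Sh}
Every finite $A\subset\R$ satisfies $|A:A+A|\gtrsim|A|^{\frac32+\frac1{82}}$.
If $|A:A|\ll|AA|$, then the same bound holds for $|AA+A|$.
\end{theorem}

The first unconditional gain for $AA+A$, for sets of positive numbers, is due to Roche-Newton, Ruzsa, Shen and Shkredov
\cite{RRSS}.
Roche-Newton and Warren \cite{RW} then reached $3/2+1/194$.
The strongest bounds known to us are those of Stevens and Warren \cite{SW} and of Roche-Newton \cite{RN};
see also the recent accounts in \cite{RSW} and \cite{Yao}.

\begin{theorem}[Stevens--Warren; Roche-Newton]\label{t:known}
Every finite $A\subset\R$ satisfies $|AA+A|\gtrsim|A|^{\frac32+\frac3{170}}$.
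If the elements of $A$ are positive, then $|A:A+A|\gtrsim|A|^{\frac32+\frac1{26}}$.
\end{theorem}

Our main result improves both estimates and needs no assumption on $A$.

\begin{theorem}\label{t:main}
Every finite $A\subset\R$ satisfies
$$
  |AA+A|\gtrsim|A|^{\frac32+\frac1{11}}
  \qquad\mbox{and}\qquad
  |A:A+A|\gtrsim|A|^{\frac32+\frac1{11}}\,.
$$
\end{theorem}

Thus the exponents $1.5176\ldots$ and $1.5384\ldots$ are both replaced by $35/22=1.5909\ldots$

Shorter versions of the argument apply to unrelated sets.
For any $A,B,C,D\subset\R$ of the same size $n$ we show that
$$
  |AB+CD|\gtrsim n^{8/5} \qquad\mbox{and}\qquad |AB+C|\gtrsim n^{17/11}\,,
$$
see Theorem \ref{t:four} and Proposition \ref{p:three}.
In particular $|AA+AA|\gtrsim|A|^{8/5}$, which improves the exponent $127/80$ of Rudnev and Stevens \cite{RSt}.
(For the difference set $AA-AA$ the slightly larger exponent $6681/4175$ is obtained in \cite{Yao}.)

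Let us outline the proof for $AA+A$.
As in \cite{SW}, we start from a decomposition result, which gives large subsets $X,C\subseteq A$ such that the
third multiplicative energy of $X$ and the third additive energy of $C$ are not both large.
If $S=XC+C$ is small, then the equation
$$
  x_1b_1+c_1=x_2b_2+c_2\,,\qquad x_1,x_2\in X\,,\quad b_1,b_2,c_1,c_2\in C\,,
$$
has many solutions.
They produce a set $Z$ of popular differences of $C$ and, as in \cite{RW}, a family $\G$ of lines that are rich in $C\times C$.
The new step is to transfer both objects to $S$ itself:
the elements of $Z$ are popular differences of $S$, and the lines of $\G$ are on average rich in $S\times S$.
The Szemer\'edi--Trotter theorem bounds the size of $\G$, and this forces $Z$ to have multiplicative structure.
But a set with such structure cannot consist of very popular differences of $S$.
We measure the structure of $Z$ in two ways and compare the outcomes with the incidence bound for $\G$ and $S\times S$.

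The transfer rests on the identity $(p+c_1)-(p+c_2)=c_1-c_2$ combined with third moment estimates.
This device comes from the work of Schoen and Shkredov \cite{SS} on convex sets, see also \cite{RSt}.
Olmezov, Semchankau and Shkredov \cite{OSS} used related ideas to obtain the exponent $8/5$ for $A+A$ when $AA$ is very small.

\section{Notation}

All sets of numbers under consideration are finite, and we identify a set with its indicator function.
Put $\R^*=\R\setminus\{0\}$.
For $U\subset\R$, $X\subset\R^*$ and $\la\in\R^*$ let
$$
  r_U(z)=|\{(u,u')\in U\times U ~:~ u-u'=z\}|\,,\qquad X_\la=\{x\in X ~:~ \la x\in X\}\,.
$$
The third additive and multiplicative energies are
$$
  \E^+_3(U)=\sum_z r_U(z)^3\,,\qquad \E^\times_3(X)=\sum_\la|X_\la|^3\,.
$$
Note that $\sum_z r_U(z)=|U|^2$, $\sum_\la|X_\la|=|X|^2$ and $\E_3^\times(X^{-1})=\E_3^\times(X)\le|X|^4$.

A pair $g=(\la,u)\in\R^*\times\R$ stands for the line $\{(y_1,y_2) : y_1-\la y_2=u\}$.
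Different pairs give different lines, and sums over $g$ run over all such pairs unless stated otherwise.
We write $i_U(g)$ for the number of points of $U\times U$ on $g$.
For each $\la$ one has $\sum_u i_U(\la,u)=|U|^2$.

Given $X\subset\R^*$ and $B\subset\R$, let $f_{X,B}(z)$ be the number of solutions of $x_1b_1-x_2b_2=z$ with
$x_1,x_2\in X$ and $b_1,b_2\in B$.
Clearly, $f_{X,B}(z)\le|X|^2|B|$.
Dividing the equation by $x_1$, we see that
\begin{equation}\label{f:f}
  f_{X,B}(z)=\sum_\la\sum_{x\in X_\la} i_B(\la,z/x)\,.
\end{equation}
For a finitely supported function $F:\R\to[0,\infty)$ put
$$
  m_F(\la,u)=\sum_{x\in X_\la}F(xu)\,.
$$
The set $X$ in this definition will be clear from the context.
We have
\begin{equation}\label{f:m1}
  \sum_z f_{X,B}(z)F(z)=\sum_g i_B(g)\,m_F(g)\,,\qquad \sum_g m_F(g)=|X|^2\sum_zF(z)\,,
\end{equation}
and
\begin{equation}\label{f:m2}
  \sum_g m_F(g)^2=\sum_\nu|X_\nu|^2\sum_zF(z)F(\nu z)\,.
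\end{equation}
To check (\ref{f:m2}), expand the square as a sum over $x,x'\in X_\la$ and put $\nu=x'/x$, $z=xu$.
For fixed $\nu$ the conditions on $(\la,x)$ say precisely that $x,\la x\in X_\nu$.
When $F=r_C$, the quantity (\ref{f:m2}) is the affine group energy studied in \cite{RSh} and \cite{RW}.

For a map $\pi:\Omega\to V$ between finite sets let $\col(\pi)$ be the number of its {\it collisions},
that is, of pairs $(\omega,\omega')\in\Omega\times\Omega$ with $\pi(\omega)=\pi(\omega')$.
By the Cauchy--Schwarz inequality, every function $\Phi:V\to\R$ satisfies
\begin{equation}\label{f:CS}
  \Big(\sum_{\omega\in\Omega}\Phi(\pi(\omega))\Big)^2\le\col(\pi)\sum_{v\in V}\Phi(v)^2\,.
\end{equation}

The constants in $\ll$ and $\gg$ are absolute.
We write $x\lesssim y$ or $y\gtrsim x$ if $x\ll y\log^c(2n)$, where $c$ is an absolute constant and $n$ is the size of the largest set
in the statement at hand.
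All auxiliary sets have size $n^{O(1)}$, so this causes no ambiguity.
Finally, $x\sim t$ means that $t$ is a power of two and $t\le x<2t$.

\section{Preliminaries}

The only result that we use without proof is the Szemer\'edi--Trotter theorem \cite{ST}.

\begin{theorem}\label{t:ST}
The number of incidences between a finite set $P$ of points and a finite set $L$ of lines in $\R^2$ is
$O\big((|P||L|)^{2/3}+|P|+|L|\big)$.
\end{theorem}

The next two lemmas are standard consequences of it.

\begin{lemma}\label{l:rich}
Let $U\subset\R$. For any finite family $\G$ of lines and any $k\ge2$,
\begin{equation}\label{f:inc}
  \sum_{g\in\G}i_U(g)\ll|U|^{4/3}|\G|^{2/3}+|\G|\,,
\end{equation}
\begin{equation}\label{f:rich}
  |\{g ~:~ i_U(g)\ge k\}|\ll\frac{|U|^4}{k^3}\,,\qquad \sum_{g\,:\,i_U(g)\ge2}i_U(g)^3\lesssim|U|^4\,.
\end{equation}
Moreover, if $m\ge0$ is a finitely supported function on lines, then
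\begin{equation}\label{f:weighted}
  \sum_g i_U(g)m(g)\lesssim\sum_g m(g)+|U|^{4/3}\Big(\sum_g m(g)\Big)^{1/3}\Big(\sum_g m(g)^2\Big)^{1/3}\,.
\end{equation}
\end{lemma}

\begin{proof}
If $|\G|\ge|U|$, then (\ref{f:inc}) follows from Theorem \ref{t:ST}, and otherwise it follows from $i_U(g)\le|U|$.
The first bound in (\ref{f:rich}) is a consequence of (\ref{f:inc}) when $k$ exceeds a large constant.
For smaller $k$ it holds because two points determine a line.
Dyadic summation gives the second bound.
In (\ref{f:weighted}) the lines with $i_U(g)\le1$ give the first term, and for the other lines we use
H\"older's inequality and (\ref{f:rich}).
\end{proof}

\begin{lemma}\label{l:smooth}
For any $X\subset\R^*$ and $U\subset\R$,
\begin{equation}\label{f:smooth}
  \sum_{w\neq0}\Big(\sum_{x\in X}r_U(xw)\Big)^3\lesssim|X|^2|U|^4\,.
\end{equation}
In particular, if $Z\subset\R^*$ and $r_U(z)\ge\rho>0$ for all $z\in Z$, then
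\begin{equation}\label{f:popular}
  \E^\times_3(Z)\lesssim|Z|^2|U|^4\rho^{-3}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the set of $w\ne0$ for which the inner sum in (\ref{f:smooth}) is $\sim t$, and suppose that $W\neq\emptyset$.
Then $t\le|X||U|$, $t\le|U|^2$ and $t|W|\le|X||U|^2$.
Theorem \ref{t:ST} for the points $X\times U$ and the lines $y=wx+u$, $(w,u)\in W\times U$, gives
$$
  t|W|\ll(|X||W||U|^2)^{2/3}+|X||U|+|W||U|\,.
$$
We claim that $t^3|W|\ll|X|^2|U|^4$.
This is immediate if the first term is the largest.
If the second is the largest, multiply by $t^2\le|X||U|^3$.
If the third is the largest, then $t\ll|U|$ and $t^3|W|\ll|U|^2\cdot|X||U|^2$.
Summing over $t$ proves (\ref{f:smooth}).
Since $\rho|Z_w|\le\sum_{z\in Z}r_U(zw)$, the case $X=Z$ yields (\ref{f:popular}).
\end{proof}

We also need a decomposition of Balog--Wooley type \cite{BW}.
The version below is essentially due to Shakan \cite{Shakan}, who built on \cite{KS}.
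We include the argument for completeness.

\begin{lemma}\label{l:decomp}
Any set $A\subset\R^*$ of size $n$ has subsets $X,C$ with $|X|,|C|\ge n/2$ and
$\E^\times_3(X)\,\E^+_3(C)\lesssim n^7$.
\end{lemma}

\begin{proof}
For $Y\subseteq A$ let $q_Y(w)$ be the number of pairs $(y,a)\in Y\times A$ with $y-a=w$.
We first show that each nonempty $X\subseteq A$ contains a nonempty $Y$ such that
\begin{equation}\label{f:piece}
  \sum_w q_Y(w)^3\lesssim\frac{n^4|Y|^3}{\E_3^\times(X)}\,.
\end{equation}
Choose $\tau$ so that the set $\Pi=\{\nu : |X_\nu|\sim\tau\}$ satisfies $|\Pi|\tau^3\gtrsim\E_3^\times(X)$.
At least $|\Pi|\tau$ pairs $(\nu,x)\in\Pi\times X$ have $\nu x\in X$.
Hence there are $T\le\min\{|\Pi|,n\}$ and $Y\subseteq X$ such that $T|Y|\gtrsim|\Pi|\tau$ and every $y\in Y$ has
at least $T$ representations $y=\nu x$ with $(\nu,x)\in\Pi\times X$.

Let $W=\{w : q_Y(w)\sim t\}$ be nonempty, so that $t\le n$ and $t|W|\le n^2$.
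Theorem \ref{t:ST} for the points $(x,w)\in X\times W$ and the lines $w=\nu x-a$, $(\nu,a)\in\Pi\times A$, gives
$$
  Tt|W|\ll(n^2|\Pi||W|)^{2/3}+n|W|+n|\Pi|\,.
$$
It follows that $T^3t^3|W|\ll n^4|\Pi|^2$.
Indeed, this is clear if the first term is the largest.
For the second term use $(Tt)^2\ll n^2$ and $Tt|W|\le|\Pi|n^2$, and for the third use $(Tt)^2\le|\Pi|n^3$.
Summing over $t$, we get $\sum_wq_Y(w)^3\lesssim n^4|\Pi|^2T^{-3}\lesssim n^4|Y|^3/(|\Pi|\tau^3)$, and (\ref{f:piece}) follows.

Now put $X^{(1)}=A$, let $Y_j\subseteq X^{(j)}$ be given by (\ref{f:piece}), and put $X^{(j+1)}=X^{(j)}\setminus Y_j$.
Stop at the first $J$ for which $C=Y_1\cup\dots\cup Y_J$ has at least $n/2$ elements, and take $X=X^{(J)}$.
Then $|X|\ge n/2$ and $\E_3^\times(X^{(j)})\ge\E_3^\times(X)$ for $j\le J$.
Since $r_C\le\sum_jq_{Y_j}$, the triangle inequality in $\ell^3$ gives
$$
  \E_3^+(C)^{1/3}\lesssim\Big(\frac{n^4}{\E_3^\times(X)}\Big)^{1/3}\sum_{j\le J}|Y_j|
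  \le\Big(\frac{n^7}{\E_3^\times(X)}\Big)^{1/3}\,,
$$
as required.
\end{proof}

The last lemma of this section will count collisions when we transfer popular differences from $C$ to $XC+C$.

\begin{lemma}\label{l:mixed}
Let $X\subset\R^*$ and $C\subset\R$ have at most $n$ elements each. Then
$$
  \sum_z f_{X,C}(z)\,r_C(z)^2\lesssim n^5+n^{22/9}\,\E_3^\times(X)^{2/9}\,\E_3^+(C)^{5/9}\,.
$$
\end{lemma}

\begin{proof}
By (\ref{f:m2}) and H\"older's inequality, every $Z\subset\R^*$ satisfies
\begin{equation}\label{f:mZ}
  \sum_g m_Z(g)^2=\sum_\nu|X_\nu|^2|Z_\nu|\le\E_3^\times(X)^{2/3}\,\E_3^\times(Z)^{1/3}\,.
\end{equation}
Take $Z=\{z\neq0 : r_C(z)\sim\rho\}$.
Using (\ref{f:m1}), (\ref{f:weighted}), (\ref{f:mZ}) and then (\ref{f:popular}) with $U=C$, we obtain
\begin{align*}
  \sum_{z\in Z}f_{X,C}(z)
  &\lesssim n^2|Z|+n^2|Z|^{1/3}\,\E_3^\times(X)^{2/9}\,\E_3^\times(Z)^{1/9}\\
  &\lesssim n^2|Z|+n^{22/9}\,\E_3^\times(X)^{2/9}\,|Z|^{5/9}\rho^{-1/3}\,.
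\end{align*}
Multiply by $\rho^2$, use $|Z|\rho^2\le n^3$ and $|Z|\rho^3\le\E_3^+(C)$, and sum over $\rho$.
The remaining term $z=0$ is at most $n^5$.
\end{proof}

\section{The proof of the main results}

Theorem \ref{t:main} will be deduced from the following statement.

\begin{theorem}\label{t:XC}
Let $X\subset\R^*$ and $C\subset\R$ satisfy $n/2\le|X|,|C|\le n$ and $\E_3^\times(X)\,\E_3^+(C)\lesssim n^7$.
Then
$$
  |XC+C|\gtrsim n^{35/22}\,.
$$
\end{theorem}

\begin{proof}
Put $S=XC+C$ and $\sigma=|S|$.
We may assume that $n$ is large and $\sigma\le n^{8/5}$.
Put $d=n^4/\E_3^\times(X)\ge1$, so that
\begin{equation}\label{f:d}
  \E_3^\times(X)=n^4/d\,,\qquad \E_3^+(C)\lesssim dn^3\,.
\end{equation}

\medskip\noindent
{\it Step 1. Popular differences and rich lines.}
We count the solutions of $x_1b_1+c_1=x_2b_2+c_2$ with $x_j\in X$ and $b_j,c_j\in C$.
By (\ref{f:m1}) and the Cauchy--Schwarz inequality,
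$$
  \sum_{\la,u}\,\sum_{x\in X_\la}i_C(\la,u)\,r_C(xu)=\sum_zf_{X,C}(z)\,r_C(z)\gg\frac{n^6}{\sigma}\ge n^{22/5}\,.
$$
The terms with $u=0$ contribute $f_{X,C}(0)|C|\le n^4$.
By (\ref{f:m1}), the terms with $i_C(\la,u)\le1$ also contribute at most $n^4$.
Discard both kinds.
Sort the other nonzero terms by the dyadic sizes of the four positive integers
$|X_\la|$, $i_C(\la,u)$, $r_C(xu)$ and $r_S(xu)$.
The last one is positive because $S$ contains a translate of $C$.
The pigeonhole principle gives numbers $h,\rho,R\ge1$ and $k\ge2$ such that the sets
\begin{align*}
  Z&=\{z\neq0 ~:~ r_C(z)\sim\rho\,,\ r_S(z)\sim R\}\,,\\
  \G&=\{(\la,u) ~:~ u\neq0\,,\ |X_\la|\sim h\,,\ i_C(\la,u)\sim k\}
\end{align*}
satisfy
$$
  Nk\rho\gtrsim\frac{n^6}{\sigma}\,,\qquad\mbox{where}\quad N=\sum_{g\in\G}m_Z(g)\,.
$$
Put $G=|\G|$, $\delta=\rho|Z|/n^2$ and $\eps=\rho N/n^4$.
Since $N\le n^2|Z|$ and $\rho|Z|\le n^2$, we have
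\begin{equation}\label{f:param}
  0<\eps\le\delta\le1\,,\qquad N=\eps\delta^{-1}n^2|Z|\,,\qquad k\gtrsim\frac{n^2}{\eps\sigma}\,.
\end{equation}
By (\ref{f:rich}) one has $G\ll n^4/k^3$, and therefore
\begin{equation}\label{f:I}
  n^2G\lesssim\eps^3\sigma^3\,.
\end{equation}

\medskip\noindent
{\it Step 2. Transfer of the differences.}
Consider the map
$$
  \pi:X\times C^3\to S^2\,,\qquad \pi(x,b,c_1,c_2)=(xb+c_1,\ xb+c_2)\,.
$$
Its collisions are the solutions of $xb-x'b'=c_1'-c_1=c_2'-c_2$.
So Lemma \ref{l:mixed} and (\ref{f:d}) give
$$
  \col(\pi)=\sum_zf_{X,C}(z)\,r_C(z)^2\lesssim d^{1/3}n^5\,.
$$
Apply (\ref{f:CS}) with $\Phi(s_1,s_2)=Z(s_1-s_2)$.
The sum on the left is at least $|X||C|\rho|Z|\gg\delta n^4$, and the sum on the right is at most $2R|Z|$.
Hence
\begin{equation}\label{f:R}
  R|Z|\gtrsim\delta^2d^{-1/3}n^3\,.
\end{equation}

\medskip\noindent
{\it Step 3. The multiplicative energy of $Z$.}
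From (\ref{f:popular}) with $U=S$ and from (\ref{f:R}) we get
$$
  \E_3^\times(Z)\lesssim|Z|^2\sigma^4R^{-3}\lesssim\delta^{-6}d\,n^{-9}|Z|^5\sigma^4\,.
$$
The Cauchy--Schwarz inequality gives $N^2\le G\sum_gm_Z(g)^2$.
So, by (\ref{f:mZ}) and (\ref{f:d}),
$$
  N^6\le G^3\,\E_3^\times(X)^2\,\E_3^\times(Z)\lesssim\delta^{-6}d^{-1}n^{-1}G^3|Z|^5\sigma^4\,.
$$
With the value of $N$ from (\ref{f:param}), this becomes
\begin{equation}\label{f:Zupper}
  \eps^6d\,n^{13}|Z|\lesssim G^3\sigma^4\,.
\end{equation}
On the other hand, $\delta^3n^6=\rho^3|Z|^3\le|Z|^2\,\E_3^+(C)$, whence $|Z|^2\gtrsim\eps^3n^3/d$.
Squaring (\ref{f:Zupper}), we conclude that
\begin{equation}\label{f:II}
  \eps^{15}d\,n^{29}\lesssim G^6\sigma^8\,.
\end{equation}

\medskip\noindent
{\it Step 4. Dilations by the sets $X_\la$.}
Since $r_S\ge R$ on $Z$, we have $RN\le\sum_{g\in\G}m_{r_S}(g)$.
Use H\"older's inequality, and then (\ref{f:smooth}) for each of the sets $X_\la$:
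$$
  (RN)^3\le G^2\sum_{\la\,:\,|X_\la|\sim h}\ \sum_{u\neq0}\Big(\sum_{x\in X_\la}r_S(xu)\Big)^3
  \lesssim G^2\sigma^4\sum_{\la\,:\,|X_\la|\sim h}|X_\la|^2\,.
$$
The last sum is at most $2hn^2$.
By (\ref{f:param}) and (\ref{f:R}) we have $RN\gtrsim\eps\delta d^{-1/3}n^5\ge\eps^2d^{-1/3}n^5$.
Thus
\begin{equation}\label{f:III}
  \eps^6n^{13}\lesssim d\,h\,G^2\sigma^4\,.
\end{equation}

\medskip\noindent
{\it Step 5. Transfer of the lines.}
Define $\pi':X^2\times C^3\to X^2\times S^2$ by
$$
  \pi'(x_1,x_2,b,c_1,c_2)=(x_1,\ x_2,\ x_2b+c_1,\ x_1b+c_2)\,.
$$
In a collision the pair $(x_1,x_2)$ is common to both tuples, and $w=b-b'$ satisfies $c_1'-c_1=x_2w$, $c_2'-c_2=x_1w$.
Separating $w=0$ and using H\"older's inequality, (\ref{f:smooth}) and (\ref{f:d}), we find that
$$
  \col(\pi')=\sum_wr_C(w)\Big(\sum_{x\in X}r_C(xw)\Big)^2
  \lesssim n^5+\E_3^+(C)^{1/3}n^4\lesssim d^{1/3}n^5\,.
$$
Let $\Phi(x_1,x_2,s_1,s_2)=\G(\la,s_1-\la s_2)$, where $\la=x_2/x_1$.
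Because
$$
  (x_2b+c_1)-\la(x_1b+c_2)=c_1-\la c_2\,,
$$
the sum on the left of (\ref{f:CS}) equals
$$
  |C|\sum_{(\la,u)\in\G}|X_\la|\,i_C(\la,u)\gg nhkG\,.
$$
The sum on the right equals
$$
  \sum_{(\la,u)\in\G}|X_\la|\,i_S(\la,u)\ll h\,\sigma^{4/3}G^{2/3}\,,
$$
where we used (\ref{f:inc}) and the bound $G\le|C|^4\le\sigma^4$.
So (\ref{f:CS}) gives $(nhkG)^2\lesssim d^{1/3}n^5h\,\sigma^{4/3}G^{2/3}$, that is,
$h^3k^6G^4\lesssim d\,n^9\sigma^4$.
Inserting the lower bound for $k$ from (\ref{f:param}), we obtain
\begin{equation}\label{f:IV}
  h^3G^4n^3\lesssim\eps^6d\,\sigma^{10}\,.
\end{equation}

\medskip\noindent
{\it Step 6. Elimination of the parameters.}
Cube (\ref{f:III}) and remove $h$ by means of (\ref{f:IV}):
$$
  \eps^{12}n^{42}\lesssim d^4G^2\sigma^{22}\,.
$$
Next remove $d$ by means of the fourth power of (\ref{f:II}):
$$
  \eps^{72}n^{158}\lesssim G^{26}\sigma^{54}\,.
$$
Finally, (\ref{f:I}) gives $G^{26}\lesssim\eps^{78}\sigma^{78}n^{-52}$.
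Therefore $n^{210}\lesssim\eps^6\sigma^{132}\le\sigma^{132}$.
Since $210/132=35/22$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may delete $0$ from $A$.
Let $X,C\subseteq A$ be given by Lemma \ref{l:decomp}.
Both pairs $(X,C)$ and $(X^{-1},C)$ satisfy the hypotheses of Theorem \ref{t:XC} with $n=|A|$.
It remains to note that $XC+C\subseteq AA+A$ and $X^{-1}C+C\subseteq A:A+A$.
\end{proof}

When both summands are product sets, no decomposition is needed and the exponent is better.

\begin{theorem}\label{t:four}
Let $A,B,C,D\subset\R$ be sets of size $n$. Then $|AB+CD|\gtrsim n^{8/5}$.
In particular,
$$
  |AA+AA|\gtrsim|A|^{8/5}\qquad\mbox{and}\qquad|A:A+A:A|\gtrsim|A|^{8/5}\,.
$$
\end{theorem}

\begin{proof}
Delete $0$ from $A$ and $C$.
Put $S=AB+CD$, $\sigma=|S|$, $f=f_{A,B}$ and $f_*=f_{C,D}$.
We may assume that $n$ is large and $\sigma\le n^{8/5}$.
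The sum (\ref{f:f}) has at most $n^2$ terms, so for $j=2,3$
\begin{equation}\label{f:Jensen}
  f(z)^j\le n^{2j-2}\sum_\la\sum_{a\in A_\la}i_B(\la,z/a)^j\,.
\end{equation}
Take $j=3$ and sum over $z$.
Treating the lines with $i_B(g)\le1$ separately and using (\ref{f:rich}) for the others, we get
$$
  \sum_zf(z)^3\le n^4\sum_{\la,u}|A_\la|\,i_B(\la,u)^3\lesssim n^4(n^4+n\cdot n^4)\ll n^9\,.
$$
The same bound holds for $f_*$.
Now let $m=m_{r_S}$ be defined with $X=A$.
Then $\sum_gm(g)\le n^2\sigma^2$, and (\ref{f:smooth}) gives
$\sum_\la\sum_{u\ne0}m(\la,u)^3\lesssim\sigma^4\sum_\la|A_\la|^2\le n^3\sigma^4$.
Take $j=2$ in (\ref{f:Jensen}), split the lines as before and apply H\"older's inequality:
\begin{align*}
  \sum_{z\neq0}f(z)^2r_S(z)
  &\le n^2\sum_\la\sum_{u\neq0}i_B(\la,u)^2\,m(\la,u)\\
  &\lesssim n^2\big(n^2\sigma^2+n^{8/3}(n^3\sigma^4)^{1/3}\big)\ll n^{17/3}\sigma^{4/3}\,.
\end{align*}

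Consider the map $\pi(a,b,c_1,d_1,c_2,d_2)=(ab+c_1d_1,\ ab+c_2d_2)$ from $A\times B\times(C\times D)^2$ to $S^2$.
By H\"older's inequality, $\col(\pi)=\sum_zf(z)f_*(z)^2\lesssim n^9$.
Let $\Phi(s_1,s_2)=f(s_1-s_2)$ for $s_1\ne s_2$, and let $\Phi(s,s)=0$.
The Cauchy--Schwarz inequality gives $\sum_zf(z)f_*(z)\gg n^8/\sigma$, while $f(0)f_*(0)\le n^6$.
Hence the sum on the left of (\ref{f:CS}) is
$$
  |A||B|\sum_{z\neq0}f(z)f_*(z)\gg n^{10}/\sigma\,.
$$
Thus $n^{20}\sigma^{-2}\lesssim n^9\cdot n^{17/3}\sigma^{4/3}$, which means that $\sigma^{10}\gtrsim n^{16}$.
\end{proof}

A variant of Step 5 passes the exponent $3/2$ even for three unrelated sets.

\begin{proposition}\label{p:three}
Let $A,B,C\subset\R$ be sets of size $n$. Then $|AB+C|\gtrsim n^{17/11}$.
\end{proposition}

\begin{proof}
Delete $0$ from $A$ and put $S=AB+C$, $\sigma=|S|$.
We may assume that $n$ is large and $\sigma\le n^{17/11}$.
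Let $m=m_{r_C}$ be defined with $X=A$.
Then $m(g)\le n^2$, $\sum_gm(g)\le n^4$ and, as in Step 1, $\sum_gi_B(g)m(g)\gg n^6/\sigma$.
Note that $\sum_zr_C(z)r_C(\nu z)=\sum_ui_C(\nu,u)^2$.
So (\ref{f:m2}) and (\ref{f:weighted}) imply
\begin{equation}\label{f:affine}
  \sum_{\nu,u}|A_\nu|^2\,i_C(\nu,u)^2=\sum_gm(g)^2\gtrsim\frac{n^{10}}{\sigma^3}\ge n^{59/11}\,.
\end{equation}
The lines with $i_C(\nu,u)\le1$ contribute at most $n^5$ to the left-hand side and can be omitted.

Define $\pi:A^2\times B\times C^2\to(A:A)\times S^2$ by
$$
  \pi(a_1,a_2,b,c_1,c_2)=(a_2/a_1,\ a_2b+c_1,\ a_1b+c_2)\,.
$$
In a collision we have $(a_1',a_2')=(\la a_1,\la a_2)$ for some $\la$, and $u=b-\la b'$ satisfies
$c_1'-c_1=a_2u$, $c_2'-c_2=a_1u$.
Hence $\col(\pi)=\sum_gi_B(g)m(g)^2$.
The lines with $u=0$ contribute at most $n^3\sum_\la|A_\la|^2\le n^6$ to this sum, and those with $i_B(g)\le1$
contribute at most $n^2\cdot n^4$.
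By H\"older's inequality, (\ref{f:rich}) and (\ref{f:smooth}), the others contribute $\lesssim n^{4/3}(n^3\cdot n^4)^{2/3}=n^6$.
So $\col(\pi)\lesssim n^6$.

Let $\Phi(\nu,s_1,s_2)$ equal $i_C(\nu,s_1-\nu s_2)$ if this number is at least $2$, and zero otherwise.
Since $|B|\ge|A_\nu|$, estimate (\ref{f:affine}) shows that the sum on the left of (\ref{f:CS}) is
$$
  |B|\sum_{\nu,u\,:\,i_C(\nu,u)\ge2}|A_\nu|\,i_C(\nu,u)^2\gtrsim n^{10}/\sigma^3\,.
$$
By H\"older's inequality and (\ref{f:rich}), the sum on the right is at most
$$
  \sum_{g\,:\,i_C(g)\ge2}i_C(g)^2\,i_S(g)\lesssim n^4+n^{8/3}\sigma^{4/3}\ll n^{8/3}\sigma^{4/3}\,,
$$
where the term $n^4$ accounts for the lines with $i_S(g)\le1$.
Thus $n^{20}\sigma^{-6}\lesssim n^{26/3}\sigma^{4/3}$, that is, $\sigma^{22}\gtrsim n^{34}$.
\end{proof}

\begin{remark}
Dilating $X$ does not change $\E_3^\times(X)$.
So Theorem \ref{t:main} also holds for $\alpha\cdot AA+A$ and $\alpha\cdot(A:A)+A$ with any $\alpha\neq0$, and in particular for $AA-A$.
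Furthermore, the order of $\R$ enters only through Theorem \ref{t:ST}, which is applied to configurations of size $n^{O(1)}$.
Lewko \cite{Lewko} proved the same incidence bound in every field of characteristic zero, and in characteristic $p$
when $|P||L|\le p^3$.
Our results therefore extend to all fields of characteristic zero, and to sets of size at most $p^c$ in characteristic $p$,
where $c>0$ is an absolute constant.
\end{remark}

\end{document}
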